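# Optimal rates for spectra of signed integral operators from Markov chain samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchemin, De Castro and Lacour showed that the spectrum of a signed integral operator can be estimated from $n$ steps of a Markov chain, at a rate no better than $n^{-1/4}$. They assumed uniformly bounded eigenfunctions and a reverse Doeblin condition. We remove both assumptions and prove the rate $n^{-1/2}$ for differences of bounded positive kernels. The dependence on the sample size, the mixing time and the confidence level is minimax optimal. For arbitrary bounded kernels we prove an oracle inequality, and for each $0<s<1/2$ we characterize the kernels whose distribution-free rate is $O(n^{-s})$. We also remove the logarithms and the reverse Doeblin condition from those authors' U-statistic inequality, and extend it to every order.

## 1. Setting and previous work

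Let $E$ be a standard Borel space. A *kernel* is a bounded symmetric measurable function $h:E^2\to\mathbb R$. For a probability measure $\mu$, let $H_\mu$ be the integral operator with kernel $h$ on $L^2(\mu)$. We write $\|\cdot\|$ for the Hilbert–Schmidt norm, $\sigma_1\ge\sigma_2\ge\cdots$ for singular values, and $C$ for universal constants.

For a self-adjoint Hilbert–Schmidt operator $A$, list the positive eigenvalues of $\pm A$ in decreasing order as $\lambda_r^\pm(A)$, padded with zeros. The $\ell_2$ rearrangement distance between spectra is given by
$$\delta_2(A,B)^2=\sum_\pm\sum_r\big(\lambda_r^\pm(A)-\lambda_r^\pm(B)\big)^2 .$$
For operators on the same space, the Hoffman–Wielandt inequality says that $\delta_2(A,B)\le\|A-B\|$ (see [1, §3.2]).

Let $(X_i)_{i\ge1}$ be a Markov chain with transition kernel $P$ and invariant law $\pi$, and put $\pi_n=\frac1n\sum_{i\le n}\delta_{X_i}$. The matrix $\frac1n(h(X_i,X_j))_{i,j\le n}$ has the same nonzero spectrum as $H_{\pi_n}$. We study
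$$\Delta_n=\Delta_n(h)=\delta_2(H_{\pi_n},H_\pi).$$
Always $\Delta_n\le\sqrt2\|h\|_\infty$. Deleting the diagonal of the matrix changes $\Delta_n$ by at most $\|h\|_\infty/\sqrt n$, so our upper bounds also cover that version, with adjusted constants.

Let $(\lambda_r,\varphi_r)$ be the orthonormal eigenpairs of $H_\pi$ with $\lambda_r\ne0$, and put
$$S=\sup_x\sum_r|\lambda_r|\varphi_r(x)^2,\qquad \Upsilon=\sup_r\|\varphi_r\|_\infty^2 .$$
The hypothesis "$S<\infty$" includes that $h(x,y)=\sum_r\lambda_r\varphi_r(x)\varphi_r(y)$ pointwise.

The best previous bounds known to me are the following.

* **Signed kernels, Markov samples.** Duchemin, De Castro and Lacour [6, Theorem 2] assume $S<\infty$, $\Upsilon<\infty$, continuous eigenfunctions, uniform ergodicity, and the reverse Doeblin condition $P(x,\cdot)\le\delta_M\nu$. Their exponential inequality gives
$$\Delta_n^2=O_{\mathbb P}\Big(\sqrt{\log n/n}+\sum_{r>\lceil n^{1/4}\rceil}\lambda_r^2\Big).\tag{1}$$
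They remark that weakening $\Upsilon<\infty$ seems challenging.

* **Signed kernels, independent samples.** Koltchinskii and Giné [10, §4] bound the mean squared error, with the diagonal deleted, by a multiple of
$$\frac1n\sum_{r,r'\le R}(\lambda_r^2+\lambda_{r'}^2)\,\pi(\varphi_r^2\varphi_{r'}^2)+\sum_{r>R}\lambda_r^2 .\tag{2}$$
They also prove limit theorems under stronger conditions on the eigenpairs. De Castro, Lacour and Pham Ngoc [4] give related tail bounds, with nonparametric rates. Individual eigenvalues are treated in [2, 15].

* **Positive kernels.** The rate $n^{-1/2}$ is known for independent samples [14]. Adamczak and Bednorz [1] proved it for geometrically ergodic chains. Both proofs use positivity.

## 2. Results

Let $\gamma(h)$ be the infimum of the numbers $\kappa$ for which there are measurable functions $a_r$ and signs $\epsilon_r=\pm1$ with
$$h(x,y)=\sum_r\epsilon_ra_r(x)a_r(y),\qquad \sum_ra_r(x)^2\le\kappa\qquad(x,y\in E).\tag{3}$$
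This is a symmetric form of the factorization norm $\gamma_2$. It does not depend on $\pi$, and
$$\|h\|_\infty\le\gamma(h)\le S .$$
The condition $\gamma(h)<\infty$ is strictly weaker than $S<\infty$. For example, the adjacency kernel of a perfect matching on $\mathbb N$ has $\gamma=1$, while $S=\sup\sqrt{\pi(x)/\pi(y)}$ over matched pairs.

Put $\Pi f=\pi(f)$ and $d(k)=\sup_{x,A}|P^k(x,A)-\pi(A)|$. We measure dependence by
$$\tau=1+\sum_{k\ge1}\|P^k-\Pi\|_{L^2(\pi)\to L^2(\pi)},\qquad t=\min\{k\ge1:d(k)\le1/4\}.$$
The parameter $\tau$ is at most the inverse of the absolute spectral gap. The mixing time $t$ is finite exactly when the chain is uniformly ergodic. For independent samples, $\tau=t=1$.

**Theorem 1 (optimal rate).** Let $\gamma(h)<\infty$, $n\ge1$ and $u\ge1$.

(a) If the chain is stationary and $\tau<\infty$, then
$$\mathbb P\Big(\Delta_n>6\gamma(h)\sqrt{\tau u/n}\Big)\le2e^{-u},\qquad \mathbb E\Delta_n^2\le\frac{(4\tau-2)\gamma(h)^2}{n}.$$

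(b) If the chain is uniformly ergodic, then for every initial law
$$\mathbb P\Big(\Delta_n>17\gamma(h)\sqrt{tu/n}\Big)\le3e^{-u}.$$

(c) Suppose that $S<\infty$ and that the chain is irreducible, aperiodic and geometrically ergodic: $\|P^k(x,\cdot)-\pi\|_{\rm TV}\le V(x)\rho^k$ with $V$ finite and $\rho<1$. If $X_1=x$, then
$$\mathbb P\big(\Delta_n>C_{P,x}\,S\sqrt{u/n}\big)\le3e^{-u},$$
where $C_{P,x}$ depends only on $P$ and $x$.

(d) Let $\kappa>0$, $\tau\ge1$ and $n\ge\tau u$. There are a kernel with $\gamma(h)=S=\kappa$ and two stationary two-state chains, each with parameter $\tau$ and with $t\le3\tau$, such that the following holds. Every estimator of the spectrum based on $X_1,\dots,X_n$ has, under one of the two chains, $\delta_2$-error at least $\frac16\kappa\sqrt{\tau u/n}$ with probability at least $e^{-u}/4$.

Part (b) replaces (1) by $\Delta_n^2=O_{\mathbb P}(1/n)$ under strictly weaker hypotheses. Part (c) extends the Adamczak–Bednorz inequality to signed kernels. To my knowledge, part (a) is new even for independent samples.

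For rougher kernels, define
$$K_\pi(h,\eta)=\inf_g\big\{\|h-g\|_{L^2(\pi\otimes\pi)}+\eta\,\gamma(g)\big\},$$
where $g$ ranges over kernels.

**Theorem 2 (oracle inequalities).** Let $h$ be any kernel and let the chain be uniformly ergodic.

(a) Let $u\ge1$ and $\eta=\sqrt{tu/n}$. For every initial law, with probability at least $1-6e^{-u}$,
$$\Delta_n\le C\big(K_\pi(h,\eta)+\eta\|h\|_\infty\big).$$

(b) If the chain is stationary, then for every $R$,
$$\mathbb E\Delta_n^2\le C\Big[\frac tn\Big(\|h\|_\infty^2+\sum_{r,r'\le R}|\lambda_r\lambda_{r'}|\,\pi(\varphi_r^2\varphi_{r'}^2)\Big)+\sum_{r>R}\lambda_r^2\Big].$$

Part (b) replaces the arithmetic mean of $\lambda_r^2$ and $\lambda_{r'}^2$ in (2) by their geometric mean. This changes the rate. Suppose that $\Upsilon<\infty$ and $\sum_{r>R}\lambda_r^2=O(R^{-2s})$. By Cauchy–Schwarz,
$$\sum_{2^j\le r<2^{j+1}}|\lambda_r|=O(2^{j(1/2-s)}).$$
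Taking $R=n$ in (b), or $g=\sum_{r\le n}\lambda_r\varphi_r\otimes\varphi_r$ in (a), gives the last row of this table.

| Bound | Rate for $\Delta_n$ |
|---|---|
| (1), Markov samples, also assuming $S<\infty$ | $n^{-\min(s,1)/4}$, up to a logarithm |
| (2), independent samples | $n^{-s/(2s+1)}$ |
| Theorem 2, Markov samples | $n^{-\min(s,1/2)}$, times $\log n$ if $s=1/2$ |

No assumption on the eigenfunctions is needed if the eigenvalues decay uniformly in the measure. With the supremum taken over all probability measures, set
$$e_R=\sup_\mu\Big(\sum_{r>R}\sigma_r(H_\mu)^2\Big)^{1/2},\qquad \bar e_N=\frac1{\sqrt N}\sum_{k=0}^{N-1}\frac{e_k}{\sqrt{k+1}} .$$

**Theorem 3 (distribution-free rates).** For every kernel, uniformly ergodic chain, initial law and $u\ge1$,
$$\mathbb P\big(\Delta_n>C\,\bar e_{\lceil n/(tu)\rceil}\big)\le6e^{-u}.$$
For independent samples,
$$e_n\le\sup_\pi\mathbb E\Delta_n\le C\,\bar e_n .$$
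Consequently, for $0<s<1/2$, we have $\sup_\pi\mathbb E\Delta_n=O(n^{-s})$ **if and only if** $e_R=O(R^{-s})$.

In this range the only obstruction is therefore that an $n\times n$ matrix has at most $n$ eigenvalues. As an example, suppose the functions $h(x,\cdot)$ form a bounded subset of the Hölder space $C^\beta([0,1]^p)$. Piecewise Taylor approximation gives $e_R=O(R^{-\beta/p})$. The rate is then $n^{-\min(\beta/p,1/2)}$ for every $\pi$, with a factor $\log n$ when $\beta=p/2$.

The proof of Theorem 2 uses the following inequality.

**Theorem 4 (canonical statistics).** Let the chain be uniformly ergodic, with any initial law, and let $m\ge1$. For $\mathbf i\in\{1,\dots,n\}^m$, let $f_{\mathbf i}:E^m\to[-1,1]$ be measurable, and suppose that its $\pi$-integral in any one variable vanishes identically. Then for $u>0$,
$$\mathbb P\Big(\Big|\sum_{\mathbf i}f_{\mathbf i}(X_{i_1},\dots,X_{i_m})\Big|>\big(180\,nt(u+m)\big)^{m/2}\Big)\le e^{-u}.$$

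In particular, if $\int h(x,y)\pi(dy)$ equals a constant $c$, then with probability at least $1-e^{-u}$,
$$\Big|\sum_{i\ne j}\big(h(X_i,X_j)-c\big)\Big|\le360\|h\|_\infty\,nt(u+2).$$
Theorem 1 of [6], proved in [7], has an extra factor $\log n$ in both the bound and the failure probability. It also needs the reverse Doeblin condition. For independent samples, the order in Theorem 4 is that of Arcones and Giné [3].

## 3. Two deterministic lemmas

Let $J=\operatorname{diag}(I,-I)$ act on $\mathbb R^p$, with blocks of arbitrary sizes. For a matrix $D$, write $D^{\rm d}=(D+JDJ)/2$ and $D^{\rm o}=(D-JDJ)/2$ for its block-diagonal and off-diagonal parts. For bounded measurable $\psi:E\to\mathbb R^p$, put $D_\mu=\int\psi\psi^{\mathsf T}d\mu$.

**Lemma 1.** If $h(x,y)=\psi(x)^{\mathsf T}J\psi(y)$, then for all probability measures $\mu,\pi$,
$$\delta_2(H_\mu,H_\pi)\le2\|D_\pi^{\rm o}\|+\sqrt2\,\|D_\mu-D_\pi\|.$$

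The case $D_\pi^{\rm o}=0$ also follows from Kahan's inequality for nearly Hermitian matrices [9], which suggested the lemma.

*Proof.* Let $A,B$ be positive operators of finite rank. By the min–max principle, $\lambda_r^+(A-B)\le\lambda_r^+(A)$ and $\lambda_r^-(A-B)\le\lambda_r^+(B)$. Since $(a-b)^2\le a^2-b^2$ for $0\le b\le a$,
$$\sum_r\big(\lambda_r^+(A)-\lambda_r^+(A-B)\big)^2+\sum_r\big(\lambda_r^+(B)-\lambda_r^-(A-B)\big)^2\le\|A\|^2+\|B\|^2-\|A-B\|^2=2\operatorname{tr}AB .$$

Split $\psi=(\psi_+,\psi_-)$ according to $J$. Take $A$ and $B$ to be the operators on $L^2(\mu)$ with kernels $\psi_+(x)\cdot\psi_+(y)$ and $\psi_-(x)\cdot\psi_-(y)$, so that $H_\mu=A-B$. Their nonzero spectra are those of the two diagonal blocks of $D_\mu$, and $2\operatorname{tr}AB=\|D_\mu^{\rm o}\|^2$. The display therefore says that $\delta_2(H_\mu,JD_\mu^{\rm d})\le\|D_\mu^{\rm o}\|$.

Apply this to both measures and use Hoffman–Wielandt:
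$$\delta_2(H_\mu,H_\pi)\le\|D_\mu^{\rm o}\|+\|(D_\mu-D_\pi)^{\rm d}\|+\|D_\pi^{\rm o}\|\le2\|D_\pi^{\rm o}\|+\|(D_\mu-D_\pi)^{\rm o}\|+\|(D_\mu-D_\pi)^{\rm d}\|.$$
The last two matrices are orthogonal in the Hilbert–Schmidt inner product, which gives the factor $\sqrt2$. ∎

Eigenfunction coordinates give $D_\pi^{\rm o}=0$, but they can take very large values. The coordinates in (3) are bounded, but $D_\pi^{\rm o}$ need not be small. The next lemma controls both quantities.

**Lemma 2 (balancing).** Let $h(x,y)=a(x)^{\mathsf T}Ja(y)$ with $a:E\to\mathbb R^p$ measurable and $|a|\le1$. For every $\pi$ and $\varepsilon>0$ there is a representation $h(x,y)=\psi(x)^{\mathsf T}J\psi(y)$ with
$$\pi(|\psi|^4)\le1,\qquad \sup|\psi|^4\le1+1/\varepsilon,\qquad \|D_\pi^{\rm o}\|^2\le\varepsilon/2 .$$

*Proof.* Put $\Sigma=\pi(aa^{\mathsf T})$ and $B=\Sigma+\varepsilon I$. Then $\operatorname{tr}\Sigma\le1$. The equation
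$$WBW=JBJ\tag{4}$$
is equivalent to $(B^{1/2}WB^{1/2})^2=B^{1/2}JBJB^{1/2}$. It therefore has a unique positive definite solution $W$, the matrix geometric mean of $B^{-1}$ and $JBJ$.

The matrix $JW^{-1}J$ also solves (4). By uniqueness $JWJ=W^{-1}$, so $JW^{1/2}J=W^{-1/2}$ and $W^{1/2}JW^{1/2}=J$. Thus $\psi=W^{1/2}a$ represents $h$.

Since $W$ and $W^{-1}$ are conjugate, $\|W-W^{-1}\|^2=2(\operatorname{tr}W^2-p)$. Taking traces in (4) now gives
$$\operatorname{tr}(W\Sigma W)+\frac\varepsilon2\|W-W^{-1}\|^2=\operatorname{tr}\Sigma\le1.\tag{5}$$

We have $|\psi|^4=\langle a,Wa\rangle^2\le|Wa|^2$, so (5) gives the first bound. By (4), $\varepsilon W^2\preceq JBJ\preceq(1+\varepsilon)I$, which gives the second.

Finally, (4) implies
$$J(W^{1/2}BW^{1/2})J=W^{-1/2}JBJW^{-1/2}=W^{1/2}BW^{1/2},$$
so $W^{1/2}BW^{1/2}$ is block diagonal. Since $D_\pi=W^{1/2}BW^{1/2}-\varepsilon W$, we get $D_\pi^{\rm o}=-\frac\varepsilon2(W-W^{-1})$. The third bound follows from (5). ∎

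## 4. Concentration for Markov chains

The number $2d(k)$ is the norm of $P^k-\Pi$ on bounded functions. It is nonincreasing and submultiplicative, so
$$d(k)\le2^{-j-1}\qquad(k\ge jt,\ j\ge1).\tag{6}$$
By Cauchy–Schwarz, $|(P^k-\Pi)f|^2\le2d(k)\big(P^k(f^2)+\pi(f^2)\big)$. Hence the $L^2(\pi)$ operator norm of $P^k-\Pi$ is at most $2\sqrt{d(k)}$. It is also at most $1$. Summing these bounds gives
$$\tau\le5t,\qquad T:=1+2\sum_{k\ge1}d(k)\le3t,\qquad \sum_{k\ge1}\sqrt{d(k)}\le3t.\tag{7}$$

The next two proofs expand moments by writing $P^k=\Pi+(P^k-\Pi)$. Related moment arguments appear in [8] for variances of U-statistics and in [12] for additive functionals.

### Proof of Theorem 4

Call the sum $U$. Let $q\ge2$ be even and put $L=mq$. Expand $\mathbb EU^q$ as a sum over $L$-tuples of times. Sort each tuple as $j_1\le\dots\le j_L$; at most $L!$ tuples have the same sorted form. Each summand has the form $\mathbb E\Psi(X_{j_1},\dots,X_{j_L})$, where $|\Psi|\le1$ and the $\pi$-integral of $\Psi$ in any one variable vanishes.

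Put $g_1=j_1-1$ and $g_k=j_k-j_{k-1}$ for $k\ge2$. If $\nu$ is the initial law, the joint law of these variables is
$$\nu P^{g_1}(dx_1)\prod_{k\ge2}P^{g_k}(x_{k-1},dx_k).$$
For $g\ge1$ write $P^g=\Pi+Q_g$. For $g=0$ write $P^0=Q_0=I$, with no $\Pi$ term. The norms $r_g$ of $Q_g$ on bounded functions sum to $T$.

Expand the product, and call a position $k$ a *cut* if $\Pi$ is chosen there. The set $A$ of cuts divides $\{1,\dots,L\}$ into an initial block, possibly empty, and $|A|$ blocks that each begin with a cut. The corresponding signed measure is a product over these blocks.

If a block beginning with a cut is a singleton, its variable is integrated against $\pi$ independently of the others, so the term vanishes. Call $A$ *admissible* if it has no such block. An admissible term has modulus at most $\prod_{k\notin A}r_{g_k}$.

For fixed $A$, the sorted tuple is determined by the strictly increasing times $(j_k)_{k\in A}$ and the gaps $(g_k)_{k\notin A}$. Therefore
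$$\frac{\mathbb EU^q}{L!}\le\sum_{A\text{ admissible}}\frac{n^{|A|}}{|A|!}\,T^{L-|A|}=[z^L]\ \frac1{1-Tz}\exp\Big(\frac{nTz^2}{1-Tz}\Big).$$
Here $[z^L]$ extracts a coefficient. The equality holds because an initial block of size $l\ge0$ contributes $(Tz)^l$, while every other block, of size $l\ge2$, contributes $T^{l-1}z^l$.

If $LT\le n$, evaluate the series at $z=\sqrt{L/(4nT)}\le1/(2T)$. Since $2\,L!\le L^L$,
$$\mathbb EU^q\le2\,L!\,z^{-L}e^{L/2}\le(4e\,nTL)^{L/2}.$$
If $LT>n$, the final bound follows directly from $|U|\le n^m$. Markov's inequality gives
$$\mathbb P\big(|U|>(4e^2nTL)^{m/2}\big)\le e^{-L/2}.$$
Choose an even $q$ with $2u\le mq\le2(u+m)$, and use $T\le3t$ and $24e^2<180$. ∎

We also need a dimension-free Bernstein inequality in terms of $\tau$.

**Lemma 3.** Let the chain be stationary with $\tau<\infty$. Let $F$ take values in a Euclidean space, with $\pi F=0$, $\pi|F|^2\le v^2$ and $|F|\le b$. Then $\mathbb E|\pi_nF|^2\le(2\tau-1)v^2/n$, and for $u>0$,
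$$\mathbb P\Big(|\pi_nF|>2v\sqrt{\tau u/n}+b\tau u/n\Big)\le2e^{-u}.$$

*Proof.* The first claim follows by summing covariances. For the second, assume $v>0$ and let $Y=n\pi_nF$. For even $L$, expand $|Y|^L=\langle Y,Y\rangle^{L/2}$ and sort the times as above. Each summand is a product of factors $\langle F(x_k),F(x_{k'})\rangle$ along a pairing of $\{1,\dots,L\}$.

Such a product can be written as $M_1(x_1)\cdots M_L(x_L)1$, where the $M_k(x)$ are linear maps between tensor powers of the Euclidean space. If $k$ is the larger member of its pair, $M_k(x)$ appends the tensor factor $F(x)$. If $k$ is the smaller member, $M_k(x)$ contracts its partner's factor against $F(x)$. In both cases $\|M_k(x)\|_{\rm op}\le|F(x)|$ and $\int M_k\,d\pi=0$.

Regard $M_k$ as a multiplication operator between tensor-valued $L^2(\pi)$ spaces. By Cauchy–Schwarz,
$$\|M_k\|_{\rm op}\le b,\qquad\|M_k\Pi\|_{\rm op}\le v,\qquad\|\Pi M_k\|_{\rm op}\le v,\qquad\Pi M_k\Pi=0 .$$
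The operators $Q_g$ act coordinatewise on these spaces. They have the same norms $\rho_g$ as on scalar $L^2(\pi)$, and $\sum_{g\ge0}\rho_g=\tau$.

The expectation of the summand is $\Pi M_1P^{g_2}M_2\cdots P^{g_L}M_L\Pi1$. Expand it as before, with position $1$ now always a cut. A singleton block vanishes. A block of size $l\ge2$ has norm at most $v^2b^{l-2}$ times the product of the $\rho_g$ over its $l-1$ internal gaps. The same count as before gives, for $0<z<1/(\tau b)$,
$$\mathbb E\cosh(z|Y|)\le\sum_{j\ge0}\frac{n^j}{j!}\Big(\sum_{l\ge2}v^2b^{l-2}\tau^{l-1}z^l\Big)^j=\exp\Big(\frac{n\tau v^2z^2}{1-\tau bz}\Big).$$
Apply Markov's inequality with $z=(\tau b+v\sqrt{n\tau/u})^{-1}$. ∎

**Lemma 4 (changing the initial law).** For every initial law $\nu$, integer $k\ge0$ and $y\ge0$,
$$\mathbb P_\nu\big(\Delta_n>y+2\|h\|_\infty\sqrt{2k/n}\big)\le\mathbb P_\pi(\Delta_n>y)+\|\nu P^k-\pi\|_{\rm TV}.$$
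In particular, for a uniformly ergodic chain and $u\ge1$,
$$\mathbb P_\nu\big(\Delta_n>y+3.4\|h\|_\infty\sqrt{tu/n}\big)\le\mathbb P_\pi(\Delta_n>y)+e^{-u}.$$

*Proof.* Set the first $k$ rows and columns of the kernel matrix to zero. By Hoffman–Wielandt, this changes the spectral error by at most $\|h\|_\infty\sqrt{2k/n}$. The modified error depends only on $(X_i)_{i>k}$. The laws of this sequence under $\mathbb P_\nu$ and $\mathbb P_\pi$ differ by at most $\|\nu P^k-\pi\|_{\rm TV}$. This proves the first claim. For the second, take $k=t\lfloor u/\log2\rfloor$ and use (6). ∎

## 5. Proof of Theorem 1

The partial sums of (3) converge to $h$ pointwise and boundedly. By Hoffman–Wielandt, their errors $\Delta_n$ converge to $\Delta_n(h)$ on every sample path. By Fatou's lemma it suffices to prove the upper bounds for finite sums, with constants independent of the number of terms, and then to let $\kappa\downarrow\gamma(h)$.

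**(a)** Scale so that $\kappa=1$. Take $\psi$ from Lemma 2 and put $F=\psi\psi^{\mathsf T}-D_\pi$. Then $\pi F=0$ and
$$\pi\|F\|^2+\|D_\pi\|^2=\pi(|\psi|^4)\le1.$$
Both $\psi\psi^{\mathsf T}$ and $D_\pi$ are positive semidefinite, so $\|F\|^2\le|\psi|^4+\|D_\pi\|^2\le2+1/\varepsilon$. Lemma 1 gives
$$\Delta_n\le\sqrt2\big(\sqrt\varepsilon+\|\pi_nF\|\big).$$
The second-moment bound follows from Lemma 3 on letting $\varepsilon\to0$.

For the tail bound, put $\zeta=\sqrt{\tau u/n}$. Since $\Delta_n\le\sqrt2$, we may assume $\zeta\le1/4$. Take $\varepsilon=\zeta^2$. By Lemma 3, with probability at least $1-2e^{-u}$,
$$\Delta_n\le\sqrt2\,\zeta\big(3+\sqrt{1+2\zeta^2}\big)\le6\zeta .$$

**(b)** Combine (a), (7) and Lemma 4, using $\|h\|_\infty\le\gamma(h)$ and $6\sqrt5+3.4<17$.

**(c)** We use two published facts about stationary geometrically ergodic chains.

* The quantity $\beta_k=\int\|P^k(x,\cdot)-\pi\|_{\rm TV}\,\pi(dx)$ decays geometrically [13].
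* There is a constant $M_0$, depending only on the chain, with the following property [5]. If a function $Z(X_1,\dots,X_n)$ changes by at most $c$ when one coordinate changes, then $\mathbb P_\pi(|Z-\mathbb E_\pi Z|>y)\le2\exp(-y^2/(M_0nc^2))$.

For a finite partial sum of the eigenfunction expansion, take $\psi_r=\sqrt{|\lambda_r|}\varphi_r$. Then $D_\pi$ is diagonal and $|\psi|^2\le S$. With $F=\psi\psi^{\mathsf T}-D_\pi$, Lemma 1 gives $\Delta_n\le\sqrt2Z$, where $Z=\|\pi_nF\|$.

Since $\|F\|\le2S$, we have $|\mathbb E_\pi\langle F(X_1),F(X_{1+k})\rangle|\le8S^2\beta_k$. Hence $\mathbb E_\pi Z^2\le C_PS^2/n$. The second fact, with $c=2S/n$, proves the bound for the stationary chain. To start from $x$, apply Lemma 4 with the least $k$ such that $V(x)\rho^k\le e^{-u}$. This $k$ is at most $C_{P,x}u$.

**(d)** Let $E=\{0,1\}$ and $h(x,y)=\kappa xy$. The only nonzero eigenvalue of $H_\pi$ is $\kappa\pi(1)$. Let $P=(1-1/\tau)I+\Pi/\tau$. Then $P^k-\Pi=(1-1/\tau)^k(I-\Pi)$, so this chain has parameter $\tau$, and $t\le\lceil\tau\log4\rceil\le3\tau$.

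Compare $\pi(1)=1/2$ with $\pi(1)=1/2+\delta$, where $\delta=\sqrt{\tau u/(8n)}<1/2$. Call the path laws $\mathbb P_0$ and $\mathbb P_1$. A path is a function of the refresh times and of the values drawn from $\pi$. The expected number of draws is $1+(n-1)/\tau\le2n/\tau$, and each has Kullback–Leibler divergence at most $4\delta^2$. Hence $\mathrm{KL}(\mathbb P_1\|\mathbb P_0)\le u$.

The Bretagnolle–Huber inequality gives $\mathbb P_0(A)+\mathbb P_1(A^c)\ge\frac12e^{-u}$ for every event $A$. Let $A$ be the event that the estimate is at distance at least $\kappa\delta/2$ from the first spectrum. On $A^c$ it is at least that far from the second. Finally, $\delta/2\ge\frac16\sqrt{\tau u/n}$. ∎

## 6. Proof of Theorem 2

For a kernel $g$, put $f=(h-g)^2$ and $\theta^2=(\pi\otimes\pi)f$. By Hoffman–Wielandt,
$$\Delta_n(h)\le\theta+\Delta_n(g)+\big((\pi_n\otimes\pi_n)f\big)^{1/2}.\tag{8}$$

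**(a)** First let the chain be stationary. Fix $g$ with $\gamma(g)<\infty$ and put $b=\|h\|_\infty+\gamma(g)$, so that $0\le f\le b^2$. Define
$$\bar f(x)=\int f(x,y)\pi(dy),\qquad f_0(x,y)=f(x,y)-\bar f(x)-\bar f(y)+\theta^2 .$$
Then
$$(\pi_n\otimes\pi_n)f=\theta^2+2(\pi_n\bar f-\theta^2)+(\pi_n\otimes\pi_n)f_0 .$$

We have $0\le\bar f\le b^2$ and $\pi(\bar f^2)\le b^2\theta^2$. By Lemma 3 and (7), the middle term is at most $C(b\theta\eta+b^2\eta^2)$, except with probability $2e^{-u}$. Since $|f_0|\le2b^2$, Theorem 4 bounds the last term by $Cb^2\eta^2$, except with probability $e^{-u}$. Theorem 1(a) gives $\Delta_n(g)\le C\eta\gamma(g)$, except with probability $2e^{-u}$.

By (8), $\Delta_n(h)\le C(\theta+b\eta)$ with probability at least $1-5e^{-u}$. Take a minimizing sequence of kernels $g$, and then apply Lemma 4.

**(b)** Choose the bounded versions $\varphi_r=\lambda_r^{-1}H_\pi\varphi_r$, and put
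$$g=\sum_{r\le R}\lambda_r\varphi_r\otimes\varphi_r,\qquad S_R=\sum_{r\le R}|\lambda_r|\varphi_r^2 .$$
Then $\theta^2=\sum_{r>R}\lambda_r^2$, and the double sum in the statement equals $\pi(S_R^2)$. Lemma 1 with $\psi_r=\sqrt{|\lambda_r|}\varphi_r$, followed by Lemma 3, gives $\mathbb E\Delta_n(g)^2\le4\tau\,\pi(S_R^2)/n$.

Let $w=\|h\|_\infty+S_R$. By Cauchy–Schwarz, $f(x,y)\le w(x)w(y)$. For $k\ge1$, let $\Gamma_k$ be the positive part of the signed measure $\operatorname{Law}(X_1,X_{1+k})-\pi\otimes\pi$. Its first marginal is at most $d(k)\pi$, and its second marginal is at most $\pi$. Hence
$$\mathbb Ef(X_1,X_{1+k})\le\theta^2+\Gamma_k(w\otimes w)\le\theta^2+\sqrt{d(k)}\,\pi(w^2).$$
Also $\mathbb Ef(X_1,X_1)\le\pi(w^2)$. By (7),
$$\mathbb E(\pi_n\otimes\pi_n)f\le\theta^2+7t\,\pi(w^2)/n.$$
Insert these bounds in (8). ∎

## 7. Proof of Theorem 3

The next lemma uses a change of density of Pietsch type. It is an approximate version of the known formula for $\gamma_2$ as a maximum of weighted trace norms (see [11]).

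**Lemma 5.** For every kernel $h$, probability measure $\pi$, number $\eta>0$ and integer $R\ge0$,
$$K_\pi(h,\eta)\le2\sup_\mu\Big\{\Big(\sum_{r>R}\sigma_r(H_\mu)^2\Big)^{1/2}+\eta\sum_{r\le R}\sigma_r(H_\mu)\Big\}.$$

*Proof.* First let $E$ be finite and let $\pi$ have full support. The map $K_\pi(\cdot,\eta)$ is a seminorm on symmetric matrices. By Hahn–Banach there is a symmetric matrix $Z$ such that, in the entrywise inner product,
$$\langle Z,h\rangle=K_\pi(h,\eta),\qquad\langle Z,g\rangle\le\min\big\{\|g\|_{L^2(\pi\otimes\pi)},\ \eta\gamma(g)\big\}\quad\text{for all }g .$$
The first term of the minimum gives $\sum_{x,y}Z_{xy}^2/(\pi_x\pi_y)\le1$. The second gives, for all positive semidefinite $A,B$,
$$\min_\nu\Big\{\langle Z,A-B\rangle-\eta\sum_x\nu_x(A+B)_{xx}\Big\}\le0,$$
where $\nu$ ranges over probability vectors.

Restrict $(A,B)$ to the compact convex set $\operatorname{tr}(A+B)\le1$. By the minimax theorem, a single $\nu$ makes the expression nonpositive for all such $(A,B)$. Taking one of $A,B$ of rank one and the other zero gives
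$$|v^{\mathsf T}Zv|\le\eta\sum_x\nu_xv_x^2\qquad\text{for all }v.$$

Put $\mu=(\pi+\nu)/2$ and $Y_{xy}=Z_{xy}/\sqrt{\mu_x\mu_y}$. Then $\|Y\|\le2$ and $\|Y\|_{\rm op}\le2\eta$. The matrix $G=(\sqrt{\mu_x}\,h(x,y)\sqrt{\mu_y})$ represents $H_\mu$, and $K_\pi(h,\eta)=\langle Y,G\rangle$. Split $G$ into its $R$ leading spectral components and the remainder. Use $\|Y\|_{\rm op}$ on the first part and $\|Y\|$ on the second. This proves the finite case.

For general $E$, take a finite partition into cells of positive $\pi$-measure. Let $h'$ be the $\pi\otimes\pi$-average of $h$ on products of cells. The partition can be chosen to make $\|h-h'\|_{L^2(\pi\otimes\pi)}$ arbitrarily small, and
$$K_\pi(h,\eta)\le\|h-h'\|_{L^2(\pi\otimes\pi)}+K_\pi(h',\eta).$$
Bound the last term by the finite case, which produces weights $\mu_A>0$ on the cells. The resulting matrix $G$ is the compression of $H_{\tilde\mu}$ to step functions, where $\tilde\mu=\sum_A\mu_A\,\pi(\cdot\mid A)$. Compression does not increase singular values, so the lemma follows. ∎

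*Proof of Theorem 3.* Testing on two-point measures shows that $\|h\|_\infty\le\sqrt2e_0$. Put $\eta=\sqrt{tu/n}$ and $N=\lceil\eta^{-2}\rceil$. If $\eta>1$, then $N=1$ and $\Delta_n\le2e_0=2\bar e_1$. So assume $\eta\le1$, which gives $\eta\le\sqrt{2/N}$.

By monotonicity, $e_N\le\bar e_N$ and $\sigma_r(H_\mu)\le\sqrt{2/r}\,e_{\lfloor r/2\rfloor}$. Therefore
$$\eta\sum_{r\le N}\sigma_r(H_\mu)\le C\bar e_N,\qquad\eta\|h\|_\infty\le2\bar e_N .$$
Lemma 5 with $R=N$ and Theorem 2(a) give the tail bound.

For independent samples, $t=1$ and $\bar e_{\lceil n/u\rceil}\le\sqrt u\,\bar e_n$. Integrating the tail bound gives $\mathbb E\Delta_n\le C\bar e_n$.

For the lower bound, $H_{\pi_n}$ has at most $n$ nonzero eigenvalues. Hence, on every sample path,
$$\Delta_n^2\ge\sum_{r>n}\sigma_r(H_\pi)^2 .$$
Taking the supremum over $\pi$ gives $\sup_\pi\mathbb E\Delta_n\ge e_n$. Finally, if $e_R=O(R^{-s})$ with $0<s<1/2$, then $\bar e_n=O(n^{-s})$. This proves the equivalence. ∎

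**What remains open.** When $e_R\asymp R^{-1/2}$, the two bounds in Theorem 3 differ by a factor $\log n$, and I do not determine the exact rate there. The lower bound in Theorem 3 concerns the kernel-matrix estimator, whereas the one in Theorem 1(d) applies to all estimators.
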